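\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{mainA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\M{{\mathcal M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\fr}{fr}

\begin{document}

\title[Choquet simplices and generalized Toeplitz subshifts]
{A short proof of the realization of Choquet simplices by generalized
Toeplitz subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cortez and Petite: over any odometer of
a countably infinite, amenable, residually finite group, Toeplitz subshifts
realize all metrizable Choquet simplices as sets of invariant probability
measures. The proof starts from F\o lner's condition and the definition of a
simplex, treats all simplices at once, and uses only two symbols.
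\end{abstract}

\maketitle

\section{Introduction}

{\it Toeplitz subshifts} go back to Jacobs and Keane \cite{JK}. Although
minimal, they can carry many invariant measures \cite{Wi}, and Downarowicz
\cite{Do} proved that these measures can form any metrizable Choquet simplex.
Other proofs for $\ZZ$-actions are due to Gjerde and Johansen \cite{GJ} and to
Melleray \cite{Me1,Me2}. Cortez and Petite \cite{CP} extended the result to
amenable residually finite groups, with a prescribed odometer factor, and Cecchi
and Cortez \cite{CC} obtained an analogue for minimal subshifts of congruent
monotileable groups. Our purpose is to give a simpler proof of the main theorem
of \cite{CP}. We state it with the small addition that two symbols suffice.

\begin{mainA}
Suppose that the countably infinite group $G$ is amenable and residually finite.
Let $O$ be a $G$-odometer and let $K$ be a metrizable Choquet simplex. Then $O$
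has an almost 1-1 extension $X\subseteq\{0,1\}^G$ which is a Toeplitz subshift,
and whose space of invariant probability measures is affinely homeomorphic
to $K$.
\end{mainA}

The proof in \cite{CP} identifies two inverse limits. On the dynamical side,
blocks are built on the F\o lner fundamental domains given by a theorem of Weiss
\cite{We}, which rests on Ornstein--Weiss quasi-tilings. The blocks are made to
force their border, so that their Kakutani--Rokhlin partitions generate the
topology. On the convex side, $K$ is presented by integer matrices subject to
several constraints. This takes one argument in finite dimension, and another,
based on the Lazar--Lindenstrauss theorem \cite{LL} and a perturbation lemma, in
infinite dimension. The matrices are then telescoped and enlarged, and dimension
groups show that the limit has not changed.

From \cite{CP} we keep the concatenation of blocks along nested fundamental
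domains, with a marker at the origin, and the resulting towers. But we present
neither simplex as an inverse limit. We {\it label every block by a point of
$K$}, in such a way that its label is close to the average of the labels of its
sub-blocks. The homeomorphism sends a measure to the limit of its mean labels.
Since summable errors are harmless, markers and rounding require no correction.
The partitions need only distinguish invariant measures, and the F\o lner
property ensures this without any condition on borders.

The two outside theorems are replaced by short direct arguments.
Lemma~\ref{domain} is Weiss's theorem. We prove it by taking minima in a random
order, a device known from min-wise hashing \cite{Br} and from random partitions
of metric spaces \cite{CKR}. Lemma~\ref{approx} is a classical approximation
property of simplices. We prove it by a duality argument in the spirit of
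Namioka and Phelps \cite{NP}. The choice of errors in the last section is the
usual one in approximate intertwining arguments \cite{El}. None of these works
is needed to check the proof, which uses only textbook facts such as the
Hahn--Banach and Riesz representation theorems. We do not treat the application
to orbit equivalence given in \cite[Theorem B]{CP}.

Section 2 fixes the terminology, and Section 3 provides the fundamental domains.
In Section 4 we associate a Toeplitz subshift with a family of words and study
its towers. Section 5 contains the approximation lemma. In Section 6 we choose
the words and prove Theorem A.

\section{Definitions and background}

Throughout, $G$ is as in Theorem A and $e$ is its unit. The symbol $\|\cdot\|$
denotes the $\ell^1$-norm of a finite or infinite sequence.

\subsection{Subshifts}
The group $G$ acts on $\{0,1\}^G$ by $(gx)(h)=x(g^{-1}h)$. A {\it subshift} is a
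closed invariant set $X$. We write $\M(X)$ for the set of its invariant Borel
probability measures, which is compact in the weak$^*$ topology. A point $x$ is
{\it Toeplitz} if every $g\in G$ has a finite index subgroup $\Gamma$ such that
$x$ is constant on $\Gamma g$. The orbit closure of such a point is a
{\it Toeplitz subshift}.

\subsection{Odometers}
A {\it $G$-odometer} is a compact group $O=\varprojlim G/\Lambda_m$, where
$(\Lambda_m)$ is a decreasing sequence of finite index normal subgroups of $G$
with trivial intersection. The action of $G$ by left translation is minimal.
Passing to a subsequence does not change $O$, and we may assume $\Lambda_0=G$.
Since $G$ is infinite, $[G:\Lambda_m]\to\infty$.

A subshift $X$ is an {\it almost 1-1 extension} of $O$ if there is a continuous
equivariant surjection $X\to O$ for which the points with exactly one preimage
form a residual set. These points always form an invariant $G_\delta$ set, so it
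is enough to find one of them.

\subsection{Amenability}
Every subgroup $H$ of $G$ is amenable, and so satisfies F\o lner's condition:
for every finite $R\subseteq H$ containing $e$ and every $\eps>0$, there is a
nonempty finite $D\subseteq H$ with
\begin{equation}\label{folner}
\Big|\bigcap_{r\in R}rD\Big|\geq(1-\eps)|RD|.
\end{equation}
For finite $F,S\subseteq G$ we put
$\partial_SF=\{u\in F: uS\not\subseteq F\}$. If $\Lambda$ is normal in $H$, a
{\it fundamental domain} of $H/\Lambda$ is a subset of $H$ meeting each coset of
$\Lambda$ exactly once.

\subsection{Choquet simplices}
A {\it metrizable Choquet simplex} is a nonempty compact convex metrizable
subset $K$ of a locally convex space, each point of which is the barycenter of
exactly one probability measure carried by the extreme points. Let $A$ be the
space of real continuous affine functions on $K$ with the uniform norm, and let
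$A^+$ be the cone of nonnegative ones. As $A$ is separable, some sequence
$(\xi_l)_{l\geq1}$ in $A$ with $|\xi_l|\leq2^{-l}$ separates the points of $K$.
The map $y\mapsto(\xi_l(y))_{l\geq1}$ is an affine homeomorphism onto a
norm-compact subset of the unit ball of $\ell^1$. We identify $K$ with this set.

\section{F\o lner fundamental domains}

\begin{lemma}\label{domain}
Let $H$ be one of the groups $\Lambda_m$, let $R\subseteq H$ be a finite set
containing $e$, and let $0<\eps<1$. For every sufficiently large $m$ there is a
fundamental domain $T$ of $H/\Lambda_m$ with $R\subseteq T$ and
$|\partial_RT|\leq\eps|T|$.
\end{lemma}

\begin{proof}
Take $D$ as in \eqref{folner}. Let $m$ be so large that $\Lambda=\Lambda_m$ is
contained in $H$ and $RD$ maps injectively to $H/\Lambda$. Choose a total order
on $H/\Lambda$ uniformly at random. It induces a uniformly distributed order on
each set $hRD$, $h\in H$. Call $h$ {\it good} if the least element of $hRD$ lies
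in $\bigcap_{r\in R}hrD$. This event depends only on the coset of $h$ and has
probability at least $1-\eps$. So we can fix an order for which the proportion
of good cosets is at least $1-\eps$.

Let $c(h)$ be the least element of $hD$. Then $c(\gamma h)=\gamma c(h)$ for
$\gamma\in\Lambda$, and if $h$ is good then $c(hr)=c(h)$ for all $r\in R$. Take
any fundamental domain $L$ of $H/\Lambda$ and put $T=c^{-1}(L)$. By the first
property $T$ is a fundamental domain. By the second, $tR\subseteq T$ for every
good $t\in T$, whence $|\partial_RT|\leq\eps|T|$. To obtain $R\subseteq T$ as
well, replace $T$ by $t^{-1}T$ for some good $t\in T$.
\end{proof}

We now multiply these domains to get nested ones (compare
\cite[Section 3]{CP}).

\begin{lemma}\label{nested}
Let $(N_n)_{n\geq0}$ be any sequence of positive numbers. There are a
subsequence $(\Gamma_n)_{n\geq0}$ of $(\Lambda_m)$ with $\Gamma_0=G$, and
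fundamental domains $T_n\ni e$ of $\Gamma_n/\Gamma_{n+1}$ with $|T_n|\geq N_n$,
such that the sets $F_0=\{e\}$, $F_{n+1}=T_nF_n$ satisfy:
\begin{itemize}
\item[(F1)] $F_n$ is a fundamental domain of $G/\Gamma_n$;
\item[(F2)] the sets $F_n$ increase to $G$;
\item[(F3)] $|\partial_SF_n|/|F_n|\to0$ for every finite $S\subseteq G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(S_n)$ be finite sets increasing to $G$. Given $\Gamma_n$ and $F_n$
satisfying (F1), choose a finite $R\subseteq\Gamma_n$ with $e\in R$ and
$F_nS_n\subseteq RF_n$. Lemma~\ref{domain}, with $H=\Gamma_n$ and
$\eps=2^{-n-1}$, gives $\Gamma_{n+1}$ and $T_n\supseteq R$ with $|T_n|\geq N_n$.
Then $F_{n+1}=T_nF_n$ satisfies (F1) and contains $F_n\cup S_n$. If
$tR\subseteq T_n$, then $tF_nS_n\subseteq F_{n+1}$. Hence
$\partial_{S_n}F_{n+1}$ is contained in $(\partial_RT_n)F_n$, which has at most
$2^{-n-1}|F_{n+1}|$ elements.
\end{proof}

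\section{Kakutani--Rokhlin partitions from marked words}\label{towers}

In this section $\Gamma_n$, $T_n$ and $F_n$ are as in Lemma~\ref{nested}. Let
$I_n=\{0,1,\dots,k_n\}$, where $k_n\geq1$ and $k_0=1$. Suppose that for every
$n\geq0$ we are given {\it words} $w_{n,j}\colon T_n\to I_n$, $j\in I_{n+1}$,
with the following property.
\begin{itemize}
\item[(W)] The words $w_{n,j}$, $j\in I_{n+1}$, are pairwise distinct and vanish
at $e$, and $w_{n,0}$ vanishes nowhere else.
\end{itemize}

\subsection{The subshift and its partitions}
Define the {\it $n$-blocks} $B_{n,i}\in\{0,1\}^{F_n}$, $i\in I_n$, by
$B_{0,i}(e)=i$ and
\begin{equation}\label{blocks}
B_{n+1,j}(tu)=B_{n,w_{n,j}(t)}(u)\qquad(t\in T_n,\ u\in F_n).
\end{equation}
By (W) and induction, the $n$-blocks are pairwise distinct. Every $(n+1)$-block
extends $B_{n,0}$, so there is a unique $x_0\in\{0,1\}^G$ with
$x_0|_{F_n}=B_{n,0}$ for all $n$. Put
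$$
X=\overline{Gx_0},\qquad C_n=\overline{\Gamma_nx_0},\qquad
C_{n,i}=\{x\in C_n: x|_{F_n}=B_{n,i}\}.
$$
Some of the sets $C_{n,i}$ may be empty. Note that $gC_n$ depends only on the
coset $g\Gamma_n$.

\begin{lemma}\label{partition}
For every $n\geq0$:
\begin{itemize}
\item[(a)] $C_n$ is the disjoint union of the sets $C_{n,i}$, $i\in I_n$;
\item[(b)] $t^{-1}C_{n+1,j}\subseteq C_{n,w_{n,j}(t)}$ for $t\in T_n$ and
$j\in I_{n+1}$; in particular $C_{n+1}\subseteq C_{n,0}$;
\item[(c)] $C_n$ is the disjoint union of the sets $t^{-1}C_{n+1}$, $t\in T_n$.
\end{itemize}
Consequently the sets $u^{-1}C_{n,i}$, $u\in F_n$, $i\in I_n$, form a clopen
partition of $X$.
\end{lemma}

\begin{proof}
By (F2) and $F_n\cap\Gamma_n=\{e\}$, every $\gamma\in\Gamma_n$ belongs to
$T_{m-1}\cdots T_n$ for some $m>n$. Iterating \eqref{blocks} from $B_{m,0}$
shows that $(\gamma^{-1}x_0)|_{F_n}$ is an $n$-block. This passes to the closure
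and gives (a). Part (b) follows from \eqref{blocks} and
$t^{-1}C_{n+1}\subseteq C_n$.

The sets in (c) cover $C_n$ because $\Gamma_n=T_n^{-1}\Gamma_{n+1}$. For
disjointness it suffices to show that if $t\in T_n$ and
$Z=C_{n+1}\cap tC_{n+1}$ is nonempty, then $t=e$. By normality $Z$ is
$\Gamma_{n+1}$-invariant. Since $C_{n+1}=T_{n+1}^{-1}C_{n+2}$, it follows that
$Z$ contains a point $x\in C_{n+2}\subseteq C_{n+1,0}$. Then $t^{-1}x$ belongs
both to $C_{n,w_{n,0}(t)}$ and to $C_{n+1}\subseteq C_{n,0}$. Thus
$w_{n,0}(t)=0$, and $t=e$ by (W).

Iterating (c) from $C_0=X$ and then using (a) gives the stated partition. Its
atoms are closed and finite in number, hence clopen.
\end{proof}

\begin{proposition}\label{toeplitz}
$X$ is a Toeplitz subshift and an almost 1-1 extension of $O$.
\end{proposition}

\begin{proof}
All points of $C_{n+1}$ agree with $x_0$ on $F_n$. Hence $x_0$ is constant on
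$\Gamma_{n+1}u$ for each $u\in F_n$. By (F2), $x_0$ is Toeplitz and
$\bigcap_nC_n=\{x_0\}$. By Lemma~\ref{partition}, the sets $gC_n$ form a clopen
partition of $X$ indexed by $G/\Gamma_n$, and $gC_{n+1}\subseteq gC_n$. So we
get a continuous equivariant map $\pi\colon X\to O$ by setting
$\pi(x)=(g_n\Gamma_n)_n$, where $x\in g_nC_n$. It is onto because $O$ is
minimal, and its fiber over the unit is $\{x_0\}$.
\end{proof}

\subsection{Measures}
Let $\triangle_n$ be the set of probability vectors indexed by $I_n$. For a
word $w\colon T_n\to I_n$ and a probability measure $\mu$ on $X$, define
$\fr(w)$ and $a_n(\mu)$ in $\triangle_n$ by
$$
\fr(w)_i=\frac{|w^{-1}(i)|}{|T_n|},\qquad
a_n(\mu)_i=\sum_{u\in F_n}\mu(u^{-1}C_{n,i}).
$$
The map $a_n$ is continuous and affine.

\begin{definition}
A probability measure $\mu$ on $X$ is {\em $n$-balanced} if, for each
$i\in I_n$, the number $\mu(u^{-1}C_{n,i})$ does not depend on $u\in F_n$.
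\end{definition}

Invariant measures are $n$-balanced for every $n$. Since $x_0\in C_{m,0}$, the
measure
$$
\mu_m=\frac1{|F_m|}\sum_{u\in F_m}\delta_{u^{-1}x_0}
$$
is $m$-balanced, with $a_m(\mu_m)=(1,0,\dots,0)$. Its image under $s^{-1}\in G$
is the same average taken over $F_ms$. So by (F3) every limit point of $(\mu_m)$
is invariant.

\begin{lemma}\label{measures}
{\rm(a)} If $\mu$ is $(n+1)$-balanced, then it is $n$-balanced and
$$
a_n(\mu)=\sum_{j\in I_{n+1}}a_{n+1}(\mu)_j\,\fr(w_{n,j}).
$$
{\rm(b)} If $\mu,\nu\in\M(X)$ and $\|a_n(\mu)-a_n(\nu)\|\to0$, then $\mu=\nu$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{partition}, $u^{-1}C_{n,i}$ is the disjoint union of the sets
$(tu)^{-1}C_{n+1,j}$ over the pairs $(t,j)$ with $w_{n,j}(t)=i$. Each such set
has measure $a_{n+1}(\mu)_j/(|T_n||F_n|)$.

(b) Let $U$ be a cylinder defined on a finite set $S\subseteq G$. If
$u\in F_n\setminus\partial_SF_n$, every $x\in u^{-1}C_{n,i}$ satisfies
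$x(s)=B_{n,i}(us)$ for $s\in S$. So this atom is contained in $U$ or disjoint
from it. The remaining atoms have total mass $|\partial_SF_n|/|F_n|$ for both
measures. Therefore
$$
|\mu(U)-\nu(U)|\leq\|a_n(\mu)-a_n(\nu)\|+\frac{|\partial_SF_n|}{|F_n|},
$$
and the right side tends to $0$.
\end{proof}

\section{Approximation of Choquet simplices}

The next lemma is the only place where we use that $K$ is a simplex. It also
follows from the inverse limit representation of \cite{LL}, by lifting to $K$
the vertices of a sufficiently late term.

\begin{lemma}\label{approx}
For every $0<\eps\leq 1$ there are $v_1,\dots,v_k\in K$ and
$f_1,\dots,f_k\in A^+$ such that $\sum_if_i=1$ and
$\|y-\sum_if_i(y)v_i\|\leq\eps$ for all $y\in K$.
\end{lemma}

\begin{proof}
Let $E$ be the set of extreme points of $K$. By the definition of a simplex,
every finite positive measure on $K$ agrees on $A$ with exactly one positive
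measure carried by $E$. Every $\phi\in A^*$ extends to $C(K)$ with the same
norm, so it is represented by a signed measure on $K$, and hence by a signed
measure $\rho_\phi$ carried by $E$. This $\rho_\phi$ is unique: if a signed
measure on $E$ annihilates $A$, its positive and negative parts coincide. If
$\phi\geq0$ on $A^+$, its norm is $\phi(1)$, so the extension is positive, and
so is $\rho_\phi$. Thus $\phi\mapsto\rho_\phi$ is linear and positive.

Put $\eta=\eps/6$ and choose $d$ with $2^{-d}\leq\eta$. Let $\xi_0=1$, and
regard $\xi=(\xi_0,\dots,\xi_d)\in A^{d+1}$ as a map $K\to\RR^{d+1}$. Let
$Q\subseteq A^{d+1}$ be the convex cone of finite sums of maps
$y\mapsto f(y)\xi(v)$, with $f\in A^+$ and $v\in K$.

\medskip
{\it Claim:} $\xi$ belongs to the closure of $Q$.
\medskip

By the Hahn--Banach theorem, it suffices to show that a continuous functional
$(\phi_0,\dots,\phi_d)$ which is nonnegative on $Q$ is nonnegative at $\xi$. For
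each $v\in K$, the functional $\sum_l\xi_l(v)\phi_l$ is nonnegative on $A^+$.
Hence $\sum_l\xi_l(v)\rho_{\phi_l}(P)\geq0$ for every Borel set $P$. Add these
inequalities over the cells $P$ of a finite Borel partition of $K$, taking
$v\in P$ each time. As the mesh tends to $0$, uniform continuity gives
$$
\sum_l\phi_l(\xi_l)=\sum_l\int\xi_l\,d\rho_{\phi_l}\geq0,
$$
which proves the claim.

So $(1-\eta)\xi$ is also in the closure of $Q$, and there are $f_i\in A^+$ and
$v_i\in K$, $1\leq i<k$, with
$$
\Big\|(1-\eta)\xi(y)-\sum_{i<k}f_i(y)\xi(v_i)\Big\|\leq\eta\qquad(y\in K).
$$
Coordinate $0$ shows that $f_k=1-\sum_{i<k}f_i$ takes its values in $[0,2\eta]$.
Choose any $v_k\in K$. The first $d$ coordinates contribute at most
$\eta+\eta+2\eta$ to $\|y-\sum_{i\leq k}f_i(y)v_i\|$, and the others at most
$2\cdot2^{-d}\leq2\eta$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem A]
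{\it Step 1: the labels.} Fix a sequence $(v_{n,0})_{n\geq0}$ in $K$ such that
every point of $K$ is the limit of a subsequence. We choose inductively numbers
$\eps_n>0$, points $v_{n,1},\dots,v_{n,k_n}\in K$ and continuous affine maps
$$
p_n=(0,f_{n,1},\dots,f_{n,k_n})\colon K\to\triangle_n.
$$
Start with $\eps_0=2$, $k_0=1$, $f_{0,1}=1$ and any $v_{0,1}$. Given $p_n$, use
its uniform continuity to choose $\eps_{n+1}\leq\eps_n/2$ such that
\begin{equation}\label{modulus}
\|y-y'\|\leq4\eps_{n+1}\ \Longrightarrow\ \|p_n(y)-p_n(y')\|\leq\eps_n.
\end{equation}
Then take the points $v_{n+1,i}$ and the functions $f_{n+1,i}$, $i\geq1$, from
Lemma~\ref{approx} with $\eps=\eps_{n+1}$. The point $v_{n,i}$ will be the label
of the block $B_{n,i}$.

Define $q_n\colon\triangle_n\to K$ by $q_n(a)=\sum_{i\in I_n}a_iv_{n,i}$. This
map is $1$-Lipschitz, because $K$ lies in the unit ball, and for all $n\geq0$
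\begin{equation}\label{identity}
\|q_n(p_n(y))-y\|\leq\eps_n\qquad(y\in K).
\end{equation}

\medskip
{\it Step 2: the words.} Apply Lemma~\ref{nested} with
$N_n=\max\{k_{n+1}+1,(k_n+4)/\eps_n\}$. For each $n$, pick distinct elements
$t_j\in T_n$, $j\in I_{n+1}$, with $t_0=e$. Let $w_{n,j}$ vanish exactly on
$\{e,t_j\}$; this ensures (W). Fill the remaining $N\geq|T_n|-2$ places with the
letters $1,\dots,k_n$, so that the number of occurrences of $i$ is
$Nf_{n,i}(v_{n+1,j})$ rounded up or down. Then
\begin{equation}\label{frequency}
\|\fr(w_{n,j})-p_n(v_{n+1,j})\|\leq\frac{k_n+4}{|T_n|}\leq\eps_n.
\end{equation}
Let $X$ be the subshift built from these words in Section~\ref{towers}. By
Proposition~\ref{toeplitz}, it only remains to identify $\M(X)$ with $K$.

\medskip
{\it Step 3: the map.} For a probability measure $\mu$ on $X$, let
$b_n(\mu)=q_n(a_n(\mu))\in K$ be its mean label at level $n$. The map $b_n$ is
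continuous and affine. Suppose that $\mu$ is $(n+1)$-balanced. Since $p_n$ is
affine, Lemma~\ref{measures}(a) and \eqref{frequency} give
\begin{equation}\label{key}
\|a_n(\mu)-p_n(b_{n+1}(\mu))\|\leq\eps_n.
\end{equation}
Applying $q_n$ and using \eqref{identity}, we get
$\|b_n(\mu)-b_{n+1}(\mu)\|\leq2\eps_n$. An $m$-balanced measure is balanced at
all lower levels, so summing yields
\begin{equation}\label{cauchy}
\|b_n(\mu)-b_m(\mu)\|\leq4\eps_n
\qquad\text{if $\mu$ is $m$-balanced and $n\leq m$.}
\end{equation}
Hence $(b_n)$ converges uniformly on $\M(X)$ to a continuous affine map
$\Phi\colon\M(X)\to K$, and $\|b_n(\mu)-\Phi(\mu)\|\leq4\eps_n$ for all $n$.

\medskip
{\it Step 4: $\Phi$ is injective.} The last inequality at level $n+1$, together
with \eqref{modulus} and \eqref{key}, gives
$\|a_n(\mu)-p_n(\Phi(\mu))\|\leq2\eps_n$ for every $\mu\in\M(X)$. If
$\Phi(\mu)=\Phi(\nu)$, then $\|a_n(\mu)-a_n(\nu)\|\leq4\eps_n$ for all $n$, and
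$\mu=\nu$ by Lemma~\ref{measures}(b).

\medskip
{\it Step 5: $\Phi$ is onto.} Let $y\in K$. Along some sequence of indices
$m\to\infty$, we have $v_{m,0}\to y$ and $\mu_m\to\mu$ for some $\mu\in\M(X)$.
Since $\mu_m$ is $m$-balanced and $b_m(\mu_m)=v_{m,0}$, \eqref{cauchy} gives
$\|b_n(\mu_m)-v_{m,0}\|\leq4\eps_n$ for $m\geq n$. In the limit,
$\|b_n(\mu)-y\|\leq4\eps_n$ for every $n$, so $\Phi(\mu)=y$.

\medskip
Thus $\Phi$ is a continuous affine bijection between compact metrizable spaces,
and hence an affine homeomorphism.
\end{proof}

\end{document}
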